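\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\intHom}{\underline{Hom}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\la}{\mathrm{la}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
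\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}

\begin{document}

\title[Finiteness and duality via the normalized trace]{Finiteness and duality for $(\varphi,\Gamma)$-modules via the normalized trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikami proved that the quotient of the locally analytic Fargues--Fontaine curve by $\Gamma_K^{\la}$ is weakly $\Dcal$-proper and $\Dcal$-smooth, and that its dualizing complex is given by the cyclotomic character.
We give a short proof of this theorem.
The main point is that the direct sum of the layers of the cyclotomic tower is also their direct product in the category of locally analytic representations.
The proof uses neither dagger groups nor any earlier form of Tate local duality.
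\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Background}
Fix a finite extension $K/\Qbb_p$, and put $K_\infty=K(\mu_{p^\infty})$ and $\Gamma_K=\Gal(K_\infty/K)$.
The cohomology of a $p$-adic Galois representation of $K$ is finite-dimensional and satisfies Tate local duality.
Herr recovered these facts by means of $(\varphi,\Gamma_K)$-modules \cite{Her98,Her01}.
They were extended to $(\varphi,\Gamma_K)$-modules over the Robba ring by Liu \cite{Liu08}, and to affinoid families by Kedlaya--Pottharst--Xiao \cite{KPX14}.

In \cite{Mik25}, Mikami turned finiteness and duality into one geometric statement about a stack $X_K^{\la}/\Gamma_K^{\la}$, which applies to all coefficient rings at once.
A related result for continuous actions, in a different 6-functor formalism, is due to Ansch\"utz--Le Bras--Mann \cite{ALM24}.
For $K=\Qbb_p$, the same quotient, formed in Gelfand stacks, is the stack $\mathrm{Div}^1$ of rational analytic prismatization \cite{ALRS26}.
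Hauck's work on Poincar\'e duality for analytic syntomic cohomology \cite{Hau26} invokes the Tate--Sen setting of \cite[Section 3]{Mik25}.
Mikami's proof is the only earlier proof of his theorem that we know of.

\subsection{Statement of the main result}
Let $X_K^{\la}$ be the solid $\Dcal$-stack obtained from the Fargues--Fontaine curve of $\widehat{K}_\infty$ by passing to $\Gamma_K$-locally analytic vectors (see Subsection \ref{ss:rings}), and let $\chi$ be the cyclotomic character.
We reprove the following theorem, for all $p$ and $K$.

\begin{theorem}[{\cite[Theorem 0.2]{Mik25}}; Theorems \ref{thm:smooth}, \ref{thm:omega} and \ref{thm:proper} below]\label{thm:main}
Let $g\colon X_K^{\la}/\Gamma_K^{\la}\to\AnSpec\Qbb_{p,\square}$ be the structure morphism. Then:
\begin{enumerate}
\item $g$ is $\Dcal$-smooth;
\item its dualizing complex is $\Ocal_{X_K^{\la}}\cdot\chi[2]$;
\item $g$ is weakly $\Dcal$-proper.
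\end{enumerate}
\end{theorem}

Here is the idea.
Locally, $X_K^{\la}$ is the spectrum of a ring $A_\infty=A[q^{1/p^\infty}]$, where $A$ is the ring of functions on a closed annulus.
Dividing by $\Gamma_K^{\la}$ gives a morphism $\pi\colon\Ycal\to\Ccal$ with $\Dcal$-smooth target.
Sorting the monomials $q^a$ by the denominator of $a$ gives $\pi_*\Ocal=\bigoplus_n\Ecal_n$, where the vector bundles $\Ecal_n$ are self-dual under Tate's normalized trace. Thus
\[
\pi_*\Ocal=\bigoplus_n\Ecal_n,\qquad \pi_*\pi^!\Ocal=\intHom(\pi_*\Ocal,\Ocal)=\prod_n\Ecal_n .
\]
For a fixed radius of analyticity, only finitely many $\Ecal_n$ have nonzero derived analytic vectors.
So the sum equals the product, and $\pi^!\Ocal=\Ocal$.
The same argument works after base change, which proves (1).
For (2), we note that $\Gamma_K$ acts on the form $dq/q$ through $\chi$, and that the factor $p$ by which Frobenius multiplies this form is cancelled by the normalization of the trace.

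For comparison, the proof in \cite{Mik25} has four stages.
It develops a theory of $h\dagger$-analytic representations and of quotients by dagger groups.
It then approximates $\Ycal$ by a tower of such quotients, and obtains suaveness from the Tate--Sen axioms and the 2-categorical criterion \cite[Proposition D.2.9]{HM24}.
A second passage to the limit shows that the dualizing complex is invertible.
Finally, the dualizing complex is identified using Liu's duality theorem and a comparison of pairings.
Here the first stage disappears, the next two are replaced by the computation displayed above, and the last is replaced by taking the trace of $q^i\,dq/q$.
No result of \cite{Mik25} is used.
The results that we quote are stated in Section \ref{sec:formal} and Subsection \ref{ss:rings}; they are foundational, and \cite{Mik25} rests on the same foundations.

\begin{remark}
Several ideas below come from earlier work.
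The reduction to an annulus, the use of normalized traces to describe the local dualizing complex, and the use of compactified annuli for properness are all in \cite[Section 3]{Mik25}. In particular, our proof of (3) is only a variant of Mikami's.
Lemma \ref{lem:tate} is the classical estimate of Tate and Cherbonnier--Colmez \cite{Tat67,CC98}.
That such estimates kill derived analytic vectors is known from \cite{Pan22,Por24} and \cite[Subsection 3.1]{Mik25}.
The role of $dq/q$ in local duality goes back to \cite{Her01}.
Our contribution is the equality of the sum and the product, and the direct deduction of (1) and (2) from it.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:formal} lists the general facts that we need.
Section \ref{sec:tower} describes the stacks and compares the sum with the product.
Section \ref{sec:main} proves Theorem \ref{thm:main} and deduces finiteness and duality.

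\subsection{Convention}
\begin{itemize}
\item We write $\Gamma=\Gamma_K$ and view it as an open subgroup of $\Zbb_p^\times$ through $\chi$. For $n$ large, $\gamma_n$ denotes the element $1+p^n\in\Gamma$. Norms satisfy $|p|=p^{-1}$.
\item A \emph{stack} is a solid $\Dcal$-stack \cite[Definition 3.2.7]{RC24} over $*=\AnSpec\Qbb_{p,\square}$, and a \emph{cover} is an effective epimorphism. A stack $Z$ is said to have a property if $Z\to *$ has it.
\item For a solid $\Qbb_p$-algebra $R$, the analytic ring $R_\square$ is $R$ with the structure induced from $\Qbb_{p,\square}$. Tensor products are solid. Tensor products and $\intHom$ are derived.
\item Given a stack $S$, we write $M_S$ for the pullback of $M\in\Dcal(Z)$ to $Z\times S$, and $u_S=u\times\id_S$ for a morphism of stacks $u$.
\item Intervals are closed and have rational endpoints, which may coincide.
\end{itemize}

\section{6-functor formalisms and locally analytic representations}\label{sec:formal}
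This section contains no new results.

\subsection{Suave and prim morphisms}
We use the 6-functor formalism $\Dcal$ of solid quasi-coherent sheaves \cite[Subsection 3.2]{RC24}, and the notions of suave, prim and $\Dcal$-\'etale morphisms of \cite[Section 4]{HM24}.
Open immersions are $\Dcal$-\'etale.
A morphism is \emph{$\Dcal$-smooth} if it is suave with invertible dualizing complex, and \emph{weakly $\Dcal$-proper} if it is prim with codualizing complex equivalent to $\Ocal$.
We write $\omega_Z$ for the dualizing complex of a suave stack $Z$.

All stacks and morphisms in this subsection are assumed to be $!$-able.
This condition is stable under composition and base change, local on the target, and local on the source for open covers and for the covers in Proposition \ref{prop:formal} (3). It therefore holds wherever we need it.

\begin{proposition}[{\cite[Lemmas 4.4.5 and 4.5.4]{HM24}}]\label{prop:criterion}
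For $f\colon Z\to *$ and a stack $S$, let
\[
\beta_{f,S}\colon (f^!\Qbb_p)_S\to f_S^!\Ocal_S
\]
be adjoint to the pullback to $S$ of the counit $f_!f^!\Qbb_p\to\Qbb_p$.
Then $f$ is suave if and only if $\beta_{f,Z}$ is an equivalence.
When this holds, $\omega_Z=f^!\Qbb_p$ and every $\beta_{f,S}$ is an equivalence.
\end{proposition}

\begin{proposition}[{\cite[Subsections 4.5--4.7]{HM24}}]\label{prop:formal}
\leavevmode
\begin{enumerate}
\item Being $\Dcal$-smooth, $\Dcal$-\'etale or prim is stable under composition and base change, and can be tested on a cover of the target. Dualizing complexes commute with base change, and $\omega_{fu}\simeq u^*\omega_f\otimes\omega_u$.
\item For $v\colon Z'\to Z$ $\Dcal$-\'etale, there is an equivalence $v^!\simeq v^*$ compatible with composition and base change. If moreover $v$ is a cover and $Z'$ is $\Dcal$-smooth, then $Z$ is $\Dcal$-smooth.
\item Let $u\colon Z'\to Z$ be prim with $u_*\Ocal$ descendable. If $Z'$ is prim, then so is $Z$.
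\item The codualizing complex of a prim stack $Z$ is $\pr_{2*}\Delta_!\Ocal$, where $\Delta\colon Z\to Z\times Z$ is the diagonal.
\end{enumerate}
\end{proposition}

Here an algebra $B$ is \emph{descendable} if $\Ocal$ lies in the thick tensor ideal generated by $B$.
Equivalently, the morphism $e\colon F\to\Ocal$ from the fiber of $\Ocal\to B$ satisfies $e^{\otimes m}=0$ for some $m$ \cite[Section 3]{Mat16}.

\begin{definition}
A morphism of stacks is \emph{induced} if, over some cover of its target by affinoids $\AnSpec\Acal$, it has the form $\AnSpec\Bcal\to\AnSpec\Acal$, where $\Bcal$ has the analytic ring structure induced from $\Acal$.
\end{definition}

\begin{lemma}[{cf.\ \cite[Lemmas 3.1.21 and 3.2.5]{RC24}}]\label{lem:induced}
An induced morphism $u$ is prim, and $u_!\simeq u_*$ compatibly with composition, base change and the projection formula.
The functor $u_*$ is conservative and preserves direct sums and direct products.
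\end{lemma}
\begin{proof}
For $\AnSpec\Bcal\to\AnSpec\Acal$ as in the definition, $u_*$ is restriction of scalars.
The formalism is constructed by setting $u_!=u_*$ for these morphisms, with the canonical base change and projection morphisms, and they are prim.
In general, both $u_!$ and $u_*$ are the limit of this one system of functors, taken over the affinoids mapping to the given cover.
\end{proof}

\subsection{Examples}
We need two examples of $\Dcal$-smooth stacks. The first is Serre duality for curves.

\begin{theorem}[{\cite[Proposition 3.6.13, Theorem 3.6.15]{RC24}, \cite[Section 7]{RC26}}]\label{thm:serre}
A smooth rigid analytic curve $C$ over $\Qbb_p$ is $\Dcal$-smooth, and $\omega_C\simeq\Omega^1_C[1]$.
\'Etale morphisms between such curves are $\Dcal$-\'etale.
\end{theorem}

The second is the classifying stack of $\Gamma^{\la}=\AnSpec C^{\la}(\Gamma,\Qbb_p)_\square$.
For a large integer $h$, let $C_h$ be the Banach space of functions $\Gamma\to\Qbb_p$ that are analytic on every disc $a+p^h\Zbb_p$, with the Gauss norm.
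Let $D_h$ be its (underived) solid dual.
For $V\in\Dcal(\Qbb_{p,\square}[\Gamma])$, the derived $h$-analytic vectors are
\[
F_h(V)=\intHom_{\Qbb_{p,\square}[\Gamma]}\bigl(\Qbb_p,\intHom_{\Qbb_p}(D_h,V)\bigr),
\]
where $\Gamma$ acts on both $D_h$ and $V$. The functor $F_h$ visibly preserves direct products.

\begin{theorem}\label{thm:BG}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 4.36, Definition 4.40]{RJRC22}, \cite[Theorem A, Section 4]{RJRC23})}
The category $\Dcal(*/\Gamma^{\la})$ is the full subcategory $\Rep^{\la}_\square(\Gamma)\subset\Dcal(\Qbb_{p,\square}[\Gamma])$ of locally analytic representations, and pullback to $*$ forgets the action.
This subcategory is stable under colimits and tensor products, and its inclusion has the right adjoint $V\mapsto V^{\la}=\varinjlim_hF_h(V)$.
\item \textup{(\cite[Proposition 6.2.4]{RC24})}
The stack $*/\Gamma^{\la}$ is $\Dcal$-smooth, with dualizing complex $\Qbb_p[1]$.
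\end{enumerate}
\end{theorem}

\section{The cyclotomic tower}\label{sec:tower}

\subsection{Rings and stacks}\label{ss:rings}
We begin with the explicit description of $X_K^{\la}$.
For an interval $I$, let $\widetilde B^I$ be the corresponding ring of functions on $\mathrm{Spa}\,W(\Ocal_{\widehat K_\infty^\flat})\setminus\{p[p^\flat]=0\}$, indexed so that Frobenius is an isomorphism $\varphi\colon\widetilde B^I\to\widetilde B^{I/p}$.
Let $\varepsilon$ be a compatible system of primitive $p$-power roots of unity. Put $q=[\varepsilon]$, and $q^a=[\varepsilon^a]$ for $a\in\Qbb_p$. Then
\[
\varphi(q^a)=q^{pa},\qquad \gamma(q^a)=q^{\gamma a}\quad(\gamma\in\Gamma).
\]
For $s_0$ small and $I\subset(0,s_0]$, there are closed subrings $A^I=B_K^I\subset\widetilde B^I$, from which the Robba ring of $K$ is built.
They are compatible with restriction, $\varphi$ and $\Gamma$, and have the following standard properties (\cite[Section 1]{Ber08}, \cite[Subsection 2.2]{KPX14}).
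\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $A^I$ is the ring of functions on a closed annulus over a finite extension of $\Qbb_p$, on which the valuation of the coordinate ranges over a fixed multiple of $I$. The action of $\Gamma$ on $A^I$ is locally analytic.
\item\label{R2} $A^I$ is finite \'etale over $B^I_{\Qbb_p}$, which is the ring of a closed annulus in $\{0<|q-1|<1\}$. In particular, $q-1$ is a topologically nilpotent unit of $A^I$.
\item\label{R3} The morphism $\varphi\colon A^I\to A^{I/p}$ makes $A^{I/p}$ a free $A^I$-module with basis $1,q,\dots,q^{p-1}$.
\end{enumerate}
From now on, all intervals lie in $(0,s_0]$.
The ring of locally analytic vectors of $\widetilde B^I$ is $A^I_\infty=\varinjlim_n\varphi^{-n}(A^{I/p^n})$, the colimit being taken in solid algebras (\cite[Theorem 4.4]{Ber16}, \cite[Corollary 3.24]{Mik24}).
This fact serves only to identify the stack in Theorem \ref{thm:main}. By \ref{R3},
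\begin{equation}\label{eq:basis}
A^I_\infty=\bigoplus_{a\in\Zbb[1/p],\ 0\le a<1}A^Iq^a .
\end{equation}

An analytic ring $(R,R^+)_\square$ does not change when topologically nilpotent elements, or elements integral over $R^+$, are adjoined to $R^+$ \cite[Section 3]{And21}.
The ring of integral elements of $A^I_\infty$ is integral over the ring $A^{I,\circ}$ of power-bounded elements of $A^I$. So the charts $Y^I$ of $X_K^{\la}$ can be written as follows; we also name the annuli and the compactifications of both:
\begin{align*}
Y^I&=\AnSpec(A^I_\infty,A^{I,\circ})_\square, & \overline Y^I&=\AnSpec(A^I_\infty)_\square,\\
C^I&=\AnSpec(A^I,A^{I,\circ})_\square, & \overline C^I&=\AnSpec(A^I)_\square.
\end{align*}
The morphism $C^I\to\overline C^I$ is an open immersion, since it solidifies finitely many topological generators of $A^I$. Its pullback to $\overline Y^I$ is $Y^I$.
The group $\Gamma^{\la}$ acts on the four spaces through the orbit maps of the rings.
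We denote the quotients by $\Ycal^I$, $\overline\Ycal^I$, $\Ccal^I$, $\overline\Ccal^I$.
The projection
\[
\pi_I\colon\Ycal^I\to\Ccal^I
\]
is induced. For $J\subset I$, its restriction to the open substack $\Ccal^J$ is $\pi_J$.

The $Y^I$ and their Frobenius translates glue to a stack $Y$. By definition \cite[Subsection 3.3]{Mik25}, $X_K^{\la}=Y/\varphi^{\Zbb}$.
We abbreviate $X=X_K^{\la}$ and $\Xcal=X/\Gamma^{\la}$.
Fix rational numbers $s/p<r<s<s_0$, and put $I_0=[s/p,s]$ and $J_0=[s/p,s/p]$.
Then $Y^{I_0}\to X$ is a $\Dcal$-\'etale cover, which glues the two ends of $Y^{I_0}$. Thus
\begin{equation}\label{eq:coeq}
\Xcal=\operatorname{coeq}\bigl(\Ycal^{J_0}\rightrightarrows\Ycal^{I_0}\bigr),
\end{equation}
where the arrows are the inclusion and Frobenius.
The two halves $U_1=Y^{[s/p,r]}$ and $U_2=Y^{[r,s]}$ form an open cover of $X$.

\begin{remark}\label{rem:static}
The rings in the \v{C}ech nerve of $C^I\to\Ccal^I$ are static.
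Hence a descent datum on a finite free $A^I$-module $M$ is just a coaction $M\to C^{\la}(\Gamma,M)$, and it is determined by the action of the elements of $\Gamma$.
Morphisms between the resulting vector bundles are the equivariant $A^I$-linear maps. The same holds for $\overline\Ccal^I$.
\end{remark}

\subsection{Direct sums and direct products}
In this subsection, we fix $I$ and drop it from the notation. Put
\[
E_0=A,\qquad E_n=\bigoplus_{0<i<p^n,\ p\nmid i}Aq^{i/p^n}\quad(n\ge1).
\]
We give $A$ its spectral norm, and $E_n$ the maximum of the norms of the coordinates.
Since $q^{\Zbb_p}\subset A$, each $E_n$ is stable under $\Gamma$, and $A_\infty=\bigoplus_nE_n$ by \eqref{eq:basis}.
So $E_n$ defines a vector bundle $\Ecal_n$ on $\overline\Ccal$. We use the same name for its restriction to $\Ccal$, where
\[
\pi_*\Ocal=\bigoplus_{n\ge0}\Ecal_n .
\]

\begin{lemma}\label{lem:tate}
Put $c=|(q-1)^{-1}|$. For all large $n$, the operator $\gamma_n-1$ is invertible on $E_n$, and its inverse has norm at most $c$.
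\end{lemma}
\begin{proof}
We have $\gamma_n(q^{i/p^n})=q^iq^{i/p^n}$.
So $\gamma_n-1$ preserves the summand $Aq^{i/p^n}\cong A$, and acts on it as
\[
(q^i-1)+q^i(\gamma_n|_A-1).
\]
As $p\nmid i$, the element $(q^i-1)/(q-1)$ is a unit of $A^\circ$. Hence the first term has an inverse of norm at most $c$.
The operator norm of $\gamma_n|_A-1$ tends to $0$, because $\gamma_n$ is a ring automorphism that tends to the identity on a finite set of affinoid generators.
Once this norm is less than $1/c$, the geometric series gives the claim.
\end{proof}

\begin{definition}
A family $(M_n)_{n\ge0}$ in a presentable stable $\infty$-category is \emph{summable} if the canonical morphism $\bigoplus_nM_n\to\prod_nM_n$ is an equivalence.
\end{definition}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:summable}
For every $R\in\Dcal(\Qbb_{p,\square})$, with trivial action of $\Gamma$, the family $V_n=E_n\otimes R$ is summable in $\Rep^{\la}_\square(\Gamma)$.
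\end{proposition}
\begin{proof}
Fix $h$. We first show that $F_h(V_n)=0$ for all large $n$.
Choose an integer $k$ with $p^k>c$, and take $n>h+k$ so large that Lemma \ref{lem:tate} applies.
Write $\gamma_E$ and $\gamma_C$ for the actions of $\gamma_n$ on $E_n$ and on $C_h$, and put
\[
u=p^k(\gamma_E-1)^{-1},\qquad v=p^{-k}(\gamma_C^{-1}-1).
\]
Then $\|u\|\le p^{-k}c<1$. Since $\gamma_C^{-1}$ is the substitution $x\mapsto x+p^nx$, we also have $\|v\|\le p^{k+h-n}<1$.
Therefore $E_n$ is a solid $\Zbb_p[[u]]$-module, and $C_h$ is a solid $\Zbb_p[[v]]$-module.
By functoriality, $H=\intHom_{\Qbb_p}(D_h,E_n\otimes R)$ is a module over
\[
\Zbb_p[[u]]\otimes_{\Zbb_{p,\square}}\Zbb_p[[v]]=\Zbb_p[[u,v]],
\]
in which $1-uv$ is a unit. On $H$, the element $\gamma_n-1$ acts as
\[
\gamma_C\gamma_E-1=\gamma_C(\gamma_E-1)(1-uv),
\]
which is invertible.
As $\gamma_n-1$ is central and kills the trivial representation, $F_h(V_n)=\intHom_{\Qbb_{p,\square}[\Gamma]}(\Qbb_p,H)$ vanishes.

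Now let $P$ be the product of the $V_n$ in $\Dcal(\Qbb_{p,\square}[\Gamma])$. By what we have just shown,
\[
\bigoplus_nF_h(V_n)\to\prod_nF_h(V_n)=F_h(P)
\]
is an equivalence for each $h$. The colimit over $h$ gives $\bigoplus_nV_n\simeq P^{\la}$.
By Theorem \ref{thm:BG} (1), $P^{\la}$ is the product of the $V_n$ in $\Rep^{\la}_\square(\Gamma)$.
\end{proof}

\begin{corollary}\label{cor:summable}
For $S=*$ and for $S=\Ycal$, the family $(\Ecal_{n,S})_n$ is summable in $\Dcal(\Ccal\times S)$.
\end{corollary}
\begin{proof}
Let $T=\AnSpec R_\square$ for some $R$. The morphism $\overline\Ccal\times T\to */\Gamma^{\la}$ is induced, and it pushes $\Ecal_{n,T}$ forward to $E_n\otimes R$.
By Lemma \ref{lem:induced} and Proposition \ref{prop:summable}, the family is summable on $\overline\Ccal\times T$.

The stack $\overline\Ycal$ is the colimit of the affinoids $T_m=\overline Y\times(\Gamma^{\la})^m$, which are all of this form.
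So $\Dcal(\overline\Ccal\times\overline\Ycal)=\varprojlim_m\Dcal(\overline\Ccal\times T_m)$.
Pullbacks preserve direct sums, and a cone in a limit of $\infty$-categories is a limit cone if each of its components is.
Hence the family is summable on $\overline\Ccal\times\overline\Ycal$.

Finally, restriction along an open immersion $j$ preserves sums and products, because $j^*\simeq j^!$.
We apply this to $\Ccal\subset\overline\Ccal$ and to $\Ccal\times\Ycal\subset\overline\Ccal\times\overline\Ycal$.
\end{proof}

\section{Cohomology of $(\varphi,\Gamma)$-modules}\label{sec:main}
In this section, we prove the three parts of Theorem \ref{thm:main} in turn.

\subsection{The normalized trace and smoothness}
We keep $I$ fixed.
The structure morphism of $\Ccal$ factors as
\begin{equation}\label{eq:factor}
f\colon\Ccal\to */\Gamma^{\la}\to *,
\end{equation}
and the first arrow pulls back to $C\to *$.
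So $f$ is $\Dcal$-smooth, by Theorems \ref{thm:serre} and \ref{thm:BG} (2) and Proposition \ref{prop:formal} (1). Put $L=\omega_\Ccal$.

The \emph{normalized trace} is the projection $\tau\colon A_\infty\to E_0=A$.
It is $A$-linear and $\Gamma$-equivariant. For $a\in\Zbb[1/p]$, we have $\tau(q^a)=q^a$ if $a\in\Zbb$, and $\tau(q^a)=0$ otherwise.
Consequently, for the pairing $(x,y)\mapsto\tau(xy)$, the $E_n$ are mutually orthogonal and each $E_n$ is self-dual: the basis dual to $(q^{i/p^n})_i$ is $(q^{-i/p^n})_i$.

\begin{theorem}\label{thm:smooth}
The stack $\Ycal$ is $\Dcal$-smooth, and the morphism $\pi^*L\to\pi^!L=\omega_\Ycal$ adjoint to
\[
\tau\otimes\id\colon\pi_!\pi^*L=\pi_*\Ocal\otimes L\to L
\]
is an equivalence. Moreover, $\Xcal$ is $\Dcal$-smooth.
\end{theorem}
\begin{proof}
Let $S$ be $*$ or $\Ycal$, and let $\vartheta(S)\colon\pi_S^*L_S\to\pi_S^!L_S$ be adjoint to the pullback of $\tau\otimes\id$ to $\Ccal\times S$.
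We claim that $\vartheta(S)$ is an equivalence.
By Lemma \ref{lem:induced}, we may check this after applying $\pi_{S*}$.
Put $B=\pi_{S*}\Ocal=\bigoplus_n\Ecal_{n,S}$.
The projection formula gives $\pi_{S*}\pi_S^*=B\otimes-$, and passing to right adjoints gives $\pi_{S*}\pi_S^!=\intHom(B,-)$.
Under these identifications, composing with
\[
\pi_{S*}\vartheta(S)\colon B\otimes L_S\to\intHom(B,L_S)
\]
sends a morphism $M\to B\otimes L_S$ to its $B$-linear extension $B\otimes M\to B\otimes L_S$ followed by $\tau\otimes\id$.
In other words, $\pi_{S*}\vartheta(S)$ is given by the pairing $\tau(xy)$.
By orthogonality and self-duality, it is the tensor product of the invertible object $L_S$ with the canonical morphism
\[
\bigoplus_n\Ecal_{n,S}\to\prod_n\Ecal_{n,S}\simeq\prod_n\Ecal_{n,S}^\vee=\intHom(B,\Ocal).
\]
The claim now follows from Corollary \ref{cor:summable}.

Consider the two composites
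\begin{gather*}
\pi_S^*L_S\xrightarrow{\ \vartheta(*)_S\ }(\pi^!L)_S\xrightarrow{\ \beta_{f\pi,S}\ }(f\pi)_S^!\Ocal_S,\\
\pi_S^*L_S\xrightarrow{\ \vartheta(S)\ }\pi_S^!L_S\xrightarrow{\ \pi_S^!\beta_{f,S}\ }(f\pi)_S^!\Ocal_S.
\end{gather*}
They agree, because both are adjoint to the pullback to $S$ of $f_!\pi_!\pi^*L\to f_!L\to\Qbb_p$.
The morphisms $\vartheta(*)$ and $\vartheta(S)$ are equivalences by the claim, and $\beta_{f,S}$ is one because $f$ is suave.
So $\beta_{f\pi,S}$ is an equivalence.
Taking $S=\Ycal$, Proposition \ref{prop:criterion} shows that $\Ycal$ is suave. Its dualizing complex $\pi^!L\simeq\pi^*L$ is invertible.

The assertion about $\Xcal$ follows from Proposition \ref{prop:formal} (2), applied to $\Ycal^{I_0}\to\Xcal$.
\end{proof}

\subsection{The dualizing complex}
We now let $I$ vary.
Let $w\colon C^{I/p}\to C^I$ be the finite \'etale morphism given by $\varphi$. We use the same letter for $\Ccal^{I/p}\to\Ccal^I$.
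The following lemma records the naturality of Serre duality in the form that we need.

\begin{lemma}\label{lem:annulus}
There are equivalences $\omega_{\Ccal^I}\simeq\Omega^1_{C^I}[2]$, for the natural action of $\Gamma$ on $\Omega^1_{C^I}$, that are compatible with pullback along $w$ and along $\Ccal^J\subset\Ccal^I$.
Under them, the counit $w_!\omega_{\Ccal^{I/p}}\to\omega_{\Ccal^I}$ is the shift of the usual trace
\[
\Tr_w=\Tr_{A^{I/p}/A^I}\otimes\id\colon\ \Omega^1_{C^{I/p}}=A^{I/p}\otimes_{A^I}\Omega^1_{C^I}\to\Omega^1_{C^I}.
\]
\end{lemma}
\begin{proof}
Choose an equivalence $\alpha\colon\omega_{\Pbb^1}\simeq\Omega^1_{\Pbb^1}[1]$.
Over a finite extension $F$ of $\Qbb_p$, it is unique up to $F^\times$, so $\mathrm{PGL}_2(F)$ acts on it through a character.
The homothety $z\mapsto az$ is the commutator of $z\mapsto\sqrt a\,z$ and $z\mapsto1/z$, and therefore preserves $\alpha$.

By \ref{R2}, $t=\log q\colon C^I\to\Pbb^1$ is \'etale. So $t^*\alpha$ is an equivalence $\omega_{C^I}\simeq\Omega^1_{C^I}[1]$.
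The inclusions, the morphism $w$ and the elements $\gamma\in\Gamma$ lie over the homotheties by $1$, $p$ and $\chi(\gamma)$, so all of them respect $t^*\alpha$.
By Remark \ref{rem:static}, $t^*\alpha$ descends to an equivalence between the dualizing complex of $\Ccal^I\to */\Gamma^{\la}$ and $\Omega^1_{C^I}[1]$.
The first assertion now follows from \eqref{eq:factor} and Theorem \ref{thm:BG} (2).

The counit $w_*w^*\simeq w_!w^!\to\id$ and the trace both commute with base change.
So we may compare them after forgetting $\Gamma$ and passing to a finite \'etale cover that splits $w$. There both are the sum over the sheets.
\end{proof}

\begin{theorem}\label{thm:omega}
We have $\omega_\Xcal\simeq\Ocal_X\cdot\chi[2]$.
\end{theorem}
\begin{proof}
By \ref{R2}, $\eta=dq/q$ is a basis of $\Omega^1_{C^I}$. It satisfies
\[
\gamma(\eta)=\chi(\gamma)\eta,\qquad w^*\eta=p\eta.
\]
By the first formula and Lemma \ref{lem:annulus}, $\eta$ identifies $\Ocal\cdot\chi[2]$ with $\omega_{\Ccal^I}$.
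Theorem \ref{thm:smooth} then gives an equivalence
\[
\theta_I\colon\Ocal\cdot\chi[2]\to\pi_I^!\omega_{\Ccal^I}=\omega_{\Ycal^I},
\]
which is adjoint to the shift of
\[
\lambda_I\colon A^I_\infty\cdot\chi\to\Omega^1_{C^I},\qquad x\mapsto\tau(x)\eta.
\]
By \eqref{eq:coeq} and Proposition \ref{prop:formal} (2), it remains to show that the $\theta_I$ are compatible with restriction and with Frobenius.
The former holds because $\lambda_I$ restricts to $\lambda_J$ for $J\subset I$.

The isomorphism $\varphi\colon\Ycal^{I/p}\to\Ycal^I$ satisfies $\pi_I\circ\varphi=w\circ\pi_{I/p}$.
So, by Lemma \ref{lem:annulus}, the transport of $\theta_{I/p}$ along $\varphi$ is adjoint to $\Tr_w\circ\lambda_{I/p}\circ\varphi$, and we must prove that
\begin{equation}\label{eq:frob}
\Tr_w\bigl(\tau(\varphi x)\eta\bigr)=\tau(x)\eta\qquad(x\in A^I_\infty).
\end{equation}
By \ref{R3}, $A^{I/p}=A^I[z]/(z^p-q)$, where $z$ is the element $q$ of $A^{I/p}$. Since $\eta=p^{-1}w^*\eta$, we get
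\[
\Tr_w(q^i\eta)=p^{-1}\Tr_{A^{I/p}/A^I}(z^i)\,\eta=
\begin{cases}\eta&(i=0),\\0&(0<i<p).\end{cases}
\]
Both sides of \eqref{eq:frob} are $A^I$-linear, so we may take $x=q^a$ with $0\le a<1$.
If $a=0$, both sides are $\eta$.
If $a\ne0$, then $\tau(\varphi x)=\tau(q^{pa})$ is either $0$ or $q^i$ with $0<i<p$, and both sides vanish.
\end{proof}

\subsection{Properness}

\begin{theorem}\label{thm:proper}
The stack $\Xcal$ is weakly $\Dcal$-proper.
\end{theorem}
\begin{proof}
We first construct a compactified chart.
Suppose that $I$ lies in the interior of $J$.
By its Laurent expansion, an element of $A^{J,\circ}$ restricts on $C^I$ to an integral constant plus a topologically nilpotent element.
Hence $Y^I\to Y^J$ extends to an induced morphism $\overline Y^I\to Y^J$.
In particular, the cover $Y^{I_0}\to X$ extends to a $\Gamma^{\la}$-equivariant cover
\[
u\colon Z=\overline Y^{I_0}\to X.
\]
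As $X=Y/\varphi^{\Zbb}$, the stack $Z\times_XZ$ is a disjoint union indexed by $k\in\Zbb$.
Its $k$-th term is isomorphic to $\overline Y^{I_0}\times_{Y^J}\overline Y^{I_0/p^{|k|}}$, for $J$ large enough.
This is an affinoid of the form $\AnSpec R_\square$. It is empty for $|k|\ge2$, because the two factors then map to disjoint open subspaces of $Y^J$.
Therefore $Z\times_XZ$ and
\[
Z\times_\Xcal Z\simeq(Z\times_XZ)\times\Gamma^{\la}
\]
are both of the form $\AnSpec R_\square$.
It follows that $u$ and the diagonal $\Delta\colon\Xcal\to\Xcal\times\Xcal$ are induced, as we see on the covers $Z\to X$ and $Z\times Z\to\Xcal\times\Xcal$.

Next we show that $X$ is prim.
Let $e\colon F\to\Ocal_X$ be the fiber of $\Ocal_X\to u_*\Ocal$.
Over each of the two open subspaces $j_i\colon U_i\to X$, the morphism $u$ has a section, so $j_i^*e=0$.
Thus $e$ factors through $Q_i=\cofib(j_{i!}j_i^*F\to F)$, which vanishes on $U_i$.
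Then $e\otimes e$ factors through $Q_1\otimes Q_2=0$, and $u_*\Ocal$ is descendable.
By Lemma \ref{lem:induced} and Proposition \ref{prop:formal} (3), $X$ is prim.

The same two results show that $*/\Gamma^{\la}$ is prim.
Indeed, $*\to */\Gamma^{\la}$ is induced, and it pushes $\Ocal$ forward to $C^{\la}(\Gamma,\Qbb_p)$.
For $m$ large, the subgroup $\Gamma'=1+p^m\Zbb_p\cong\Zbb_p$ is topologically generated by $\gamma_m$, and there is an exact sequence of representations
\[
0\to C(\Gamma/\Gamma',\Qbb_p)\to C^{\la}(\Gamma,\Qbb_p)\xrightarrow{\gamma_m-1}C^{\la}(\Gamma,\Qbb_p)\to0.
\]
(On each coset of $\Gamma'$, the last map is the difference operator, and shifting Mahler coefficients gives a continuous section.)
The trivial representation is a summand of the left term, so $C^{\la}(\Gamma,\Qbb_p)$ is descendable.

By Proposition \ref{prop:formal} (1), the composite $\Xcal\to */\Gamma^{\la}\to *$ is prim.
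Since $\Delta$ is induced, its codualizing complex is $\pr_{2*}\Delta_!\Ocal\simeq\pr_{2*}\Delta_*\Ocal=\Ocal$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Application to finiteness and duality}
Let $\Acal$ be a solid affinoid animated $\Qbb_{p,\square}$-algebra, and let $g_\Acal\colon\Xcal\times\AnSpec\Acal\to\AnSpec\Acal$ be the projection.
A family of $(\varphi,\Gamma_K)$-modules defines a vector bundle on the source, and $g_{\Acal*}$ computes its cohomology; see \cite[Subsection 3.3]{Mik25} for this dictionary.
As there, Theorem \ref{thm:main} has the following formal consequence.

\begin{corollary}
Let $\Mcal\in\Dcal(\Xcal\times\AnSpec\Acal)$ be dualizable.
Then $g_{\Acal*}\Mcal$ is dualizable in $\Dcal(\Acal)$, its formation commutes with base change in $\Acal$, and its dual is $g_{\Acal*}(\Mcal^\vee\cdot\chi)[2]$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:main} is stable under base change.
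So $g_{\Acal*}\simeq g_{\Acal!}$, and this functor commutes with base change.
As $g_\Acal$ is suave and prim, it preserves dualizable objects \cite[Lemma 4.4.9]{HM24}. Finally,
\[
\intHom(g_{\Acal!}\Mcal,\Ocal)\simeq g_{\Acal*}\intHom(\Mcal,g_\Acal^!\Ocal)\simeq g_{\Acal*}(\Mcal^\vee\cdot\chi)[2].\qedhere
\]
\end{proof}

\begin{thebibliography}{RJRC23}

\bibitem[And21]{And21} G.~Andreychev, \emph{Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces}, arXiv:2105.12591.

\bibitem[ALM24]{ALM24} J.~Ansch\"utz, A.-C.~Le Bras, L.~Mann, \emph{A 6-functor formalism for solid quasi-coherent sheaves on the Fargues--Fontaine curve}, arXiv:2412.20968.

\bibitem[ALRS26]{ALRS26} J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo, P.~Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem[Ber08]{Ber08} L.~Berger, \emph{Construction de $(\varphi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires}, Algebra Number Theory \textbf{2} (2008).

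\bibitem[Ber16]{Ber16} L.~Berger, \emph{Multivariable $(\varphi,\Gamma)$-modules and locally analytic vectors}, Duke Math. J. \textbf{165} (2016), together with the author's errata.

\bibitem[CC98]{CC98} F.~Cherbonnier, P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998).

\bibitem[Hau26]{Hau26} M.~Hauck, \emph{Rational analytic syntomic cohomology}, arXiv:2604.15193.

\bibitem[Her98]{Her98} L.~Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc. Math. France \textbf{126} (1998).

\bibitem[Her01]{Her01} L.~Herr, \emph{Une approche nouvelle de la dualit\'e locale de Tate}, Math. Ann. \textbf{320} (2001).

\bibitem[HM24]{HM24} C.~Heyer, L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[KPX14]{KPX14} K.~S.~Kedlaya, J.~Pottharst, L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27} (2014).

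\bibitem[Liu08]{Liu08} R.~Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. (2008), arXiv:0711.4346.

\bibitem[Mat16]{Mat16} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).

\bibitem[Mik24]{Mik24} Y.~Mikami, \emph{$(\varphi,\Gamma)$-modules over relatively discrete algebras}, preprint (2024).

\bibitem[Mik25]{Mik25} Y.~Mikami, \emph{Finiteness and duality of cohomology of $(\varphi,\Gamma)$-modules and the 6-functor formalism of locally analytic representations}, arXiv:2504.01780.

\bibitem[Pan22]{Pan22} L.~Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi \textbf{10} (2022).

\bibitem[Por24]{Por24} G.~Porat, \emph{Locally analytic vector bundles on the Fargues--Fontaine curve}, Algebra Number Theory \textbf{18} (2024).

\bibitem[RC24]{RC24} J.~E.~Rodr\'iguez Camargo, \emph{The analytic de Rham stack in rigid geometry}, arXiv:2401.07738.

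\bibitem[RC26]{RC26} J.~E.~Rodr\'iguez Camargo, \emph{Notes on solid geometry}, arXiv:2603.03012.

\bibitem[RJRC22]{RJRC22} J.~Rodrigues Jacinto, J.~E.~Rodr\'iguez Camargo, \emph{Solid locally analytic representations of $p$-adic Lie groups}, Represent. Theory \textbf{26} (2022), arXiv:2110.11916.

\bibitem[RJRC23]{RJRC23} J.~Rodrigues Jacinto, J.~E.~Rodr\'iguez Camargo, \emph{Solid locally analytic representations}, arXiv:2305.03162.

\bibitem[Tat67]{Tat67} J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967.

\end{thebibliography}
\end{document}
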